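\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Angle}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[A short proof of Kim's hyperrigidity theorem]{A short proof of Kim's hyperrigidity theorem for C*-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim proved that a C*-correspondence $(A,X)$ is hyperrigid exactly when its Katsura ideal satisfies $\calJ_X\cdot X=X$. We give a short proof, valid for all C*-correspondences. Sufficiency is a computation with one-sided multiplicative domains. Necessity comes from compressing the GNS representation of a single gauge-invariant functional on $\calO_X$. The argument also shows that the largest possible failure of unique extension at $xx^*$ is the squared distance from $x$ to $\calJ_X\cdot X$.
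\end{abstract}

\maketitle

\section{Introduction}

Let a locally compact group $G$ act on a non-degenerate C*-correspondence $(A,X)$. The Hao--Ng problem asks whether the crossed product of the Cuntz--Pimsner algebra $\calO_X$ by $G$ is the Cuntz--Pimsner algebra of the crossed product correspondence, as it is for amenable $G$ \cite{HaoNg}. Katsoulis and Ramsey \cite{KR1} settled the reduced form of the problem for correspondences that are hyperrigid in the sense of Arveson \cite{Arveson}. That hypothesis has since been removed \cite{DT1,MukSuz}, but hyperrigid correspondences also appear in the recent obstructions to the full form \cite{DT2}. Our subject is the theorem that identifies these correspondences.

Following Kim \cite{Kim}, put
\[
  S(A,X):=X+A+X^*\subset\calO_X .
\]
The correspondence is called \emph{hyperrigid} if every $*$-representation $\pi:\calO_X\to B(H)$ is the only contractive completely positive (ccp) extension of $\pi|_{S(A,X)}$ to $\calO_X$. We give a new proof of the following result, in which $\calJ_X$ denotes the Katsura ideal.

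\begin{theorem}[Kim \cite{Kim}]\label{thm:intro}
An arbitrary C*-correspondence $(A,X)$ is hyperrigid if and only if $\calJ_X\cdot X=X$.
\end{theorem}

The case of discrete graphs is due to Kakariadis \cite{Kakariadis} and to Dor-On and Salomon \cite{DS}. Sufficiency of the condition was found by Katsoulis and Ramsey \cite[Theorem 3.1]{KR1}, for the tensor algebra and at first for countably generated $X$. We know of three earlier proofs of the whole theorem.
\begin{enumerate}
\item Kim \cite{Kim} proves sufficiency with frames for countably generated submodules and a matrix estimate. For necessity he builds two representations of $\calO_X$ by twisting a given one, off the support of $\calJ_X$, with the unilateral and the bilateral shift. The representation to be twisted is an ultrapower.
\item Bilich \cite{Bilich} deduces the theorem from a description of all maximal representations, obtained by passing to the W*-correspondence $X^{**}$.
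\item Dessi, Kakariadis and Paraskevas \cite{DKP} give a simplified proof through the tensor algebra and the relation between hyperrigidity and maximality. Sufficiency is then \cite[Theorem 3.1]{KR1}. For necessity, \cite[Theorem 2.7]{KR2} shows that $\calJ_X$ acts non-degenerately on every induced Hilbert space $X\otimes_\sigma H$, and a general result on inclusions of C*-algebras transfers this to $X$. Another proof of the last step is in \cite{KR3}.
\end{enumerate}

Our main simplification is in the proof of necessity. If $\calJ_X\cdot X\ne X$, then some gauge-invariant positive functional on $\calO_X$ vanishes on $\calJ_X$ but not on $XX^*$. We compress its GNS representation to the subspace that $A$ and $X$ generate from the cyclic vector. This compression is a ccp map defined on all of $\calO_X$, and its restriction to $(A,X)$ is a covariant pair. So one construction gives both a representation and a second extension. Sufficiency takes a few lines from the inclusion $\calJ_X\subset\overline{\operatorname{span}}\,XX^*$. Neither direction needs frames, tensor products, Fock modules, second duals, ultrapowers, C*-envelopes or maximal dilations.

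Several ingredients are borrowed. Compression to an invariant subspace that does not reduce is the mechanism in Kim's proof as well. The closest construction to ours is that of Katsoulis and Ramsey \cite[Theorem 2.7]{KR2}, who generate a covariant pair from a wandering subspace annihilated by $\calJ_X$. They work inside an induced Fock representation, which need not factor through $\calO_X$, and conclude by dilation theory. Our proof of sufficiency is a multiplicative domain version of a familiar computation with isometric dilations; compare \cite{MS} and \cite[Section 4]{Bilich}.

\section{Preliminaries}

This section lists the standard facts that we use. Square brackets denote closed linear span.

\subsection{Completely positive maps}

Let $\varphi:C\to B(H)$ be a ccp map on a C*-algebra and let $b\in C$. Choi's multiplicative domain theorem \cite{Choi}, in its one-sided form, says that
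\begin{equation}\label{eq:choi}
  \varphi(b^*b)=\varphi(b)^*\varphi(b)
  \quad\Longrightarrow\quad
  \varphi(cb)=\varphi(c)\varphi(b)\ \text{ for all } c\in C .
\end{equation}
Indeed, take a Stinespring representation $\varphi=V^*\rho(\cdot)V$ with $\|V\|\le1$. The hypothesis gives $(1-VV^*)\rho(b)V=0$, and we multiply on the left by $V^*\rho(c)$.

\subsection{The Cuntz--Pimsner algebra $\calO_X$}

Our reference is Katsura \cite{Katsura}. A C*-correspondence $(A,X)$ is a right Hilbert $A$-module $X$ with a $*$-homomorphism $\lambda:A\to\calL(X)$, written $ax=\lambda(a)x$. We make no assumption of non-degeneracy, fullness or countable generation. The Katsura ideal is
\[
  \calJ_X=\lambda^{-1}(\calK(X))\cap(\ker\lambda)^\perp .
\]
By the Cohen--Hewitt factorization theorem, the set $\calJ_X\cdot X=\{ax:a\in\calJ_X,\ x\in X\}$ is a closed linear subspace of $X$.

A Toeplitz pair $(\sigma,t)$ in a C*-algebra $C$ consists of a $*$-homomorphism $\sigma:A\to C$ and a linear map $t:X\to C$ with
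\[
  \sigma(a)t(x)=t(ax),\qquad t(x)^*t(y)=\sigma(\Angle{x,y}) .
\]
Such a pair also satisfies $t(x)\sigma(a)=t(xa)$, and it induces a $*$-homomorphism $\psi_t:\calK(X)\to C$ sending $x\Angle{y,\cdot}$ to $t(x)t(y)^*$. Checking on rank one operators gives $\psi_t(k)t(x)=t(kx)$ for all $k\in\calK(X)$. Hence every Toeplitz pair satisfies
\begin{equation}\label{eq:automatic}
  \psi_t(\lambda(a))\,t(x)=\sigma(a)\,t(x)\qquad(a\in\calJ_X,\ x\in X).
\end{equation}
The pair is \emph{covariant} if $\psi_t(\lambda(a))=\sigma(a)$ for all $a\in\calJ_X$.

The C*-algebra $\calO_X$ is generated by a universal covariant pair. This pair is injective \cite[Proposition 4.11]{Katsura}, hence isometric, and we regard $A$ and $X$ as subsets of $\calO_X$. Then
\begin{equation}\label{eq:relations}
  AX\subset X,\qquad XA\subset X,\qquad X^*X\subset A,\qquad \calJ_X\subset[XX^*].
\end{equation}
The gauge action is the continuous action $\gamma$ of $\T$ on $\calO_X$ with $\gamma_z(a)=a$ for $a\in A$ and $\gamma_z(x)=zx$ for $x\in X$. The symbol $1$ in expressions such as $(1-e)x$ stands for an adjoined unit.

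\section{Hyperrigidity of $S(A,X)$}

The lemma below is the usual separation of a point from a closed one-sided ideal by a positive functional, followed by an average over $\T$.

\begin{lemma}\label{lem:functional}
Let $x\in X$ and suppose that $d:=\dist(x,\calJ_X\cdot X)>0$. There is a gauge-invariant positive functional $\omega$ on $\calO_X$ with $\|\omega\|\le1$, $\omega(\calJ_X)=0$ and $\omega(xx^*)\ge d^2$.
\end{lemma}

\begin{proof}
Let $(e_i)$ be an approximate unit of positive contractions for $\calJ_X$, with $e_i=0$ if $\calJ_X=0$. Since $\|(1-e_i)x\|\ge d$, there are states $\tau_i$ on $\calO_X$ with $\tau_i\big((1-e_i)xx^*(1-e_i)\big)\ge d^2$. Let $\tau$ be a weak* cluster point of the contractive positive functionals
\[
  c\longmapsto\tau_i\big((1-e_i)c(1-e_i)\big).
\]
Then $\tau(xx^*)\ge d^2$, and $\tau(a)=0$ for $a\in\calJ_X$ because $\|(1-e_i)a\|\to0$. The gauge action fixes $xx^*$ and each element of $\calJ_X$, so we may take $\omega(c)=\int_\T\tau(\gamma_z(c))\,dz$, with $dz$ the normalized Haar measure.
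\end{proof}

We now prove Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
For every C*-correspondence $(A,X)$, these two conditions are equivalent:
\begin{enumerate}
\item $\calJ_X\cdot X=X$.
\item Whenever a $*$-representation $\pi:\calO_X\to B(H)$ and a ccp map $\varphi:\calO_X\to B(H)$ agree on $S(A,X)$, they are equal.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\pi$ and $\varphi$ agree on $S(A,X)$ and put $\delta=\varphi-\pi$. If $b\in S(A,X)$ and $\delta(b^*b)=0$, then \eqref{eq:choi} gives
\begin{equation}\label{eq:module}
  \delta(cb)=\delta(c)\pi(b)\qquad(c\in\calO_X).
\end{equation}
This applies to every $b\in A\cup X$, since then $b^*b\in A$. For $x,y,w\in X$ we have $xy^*w\in X$, and so
\[
  \delta(xy^*)\pi(w)=\delta(xy^*w)=0 .
\]
As $\calJ_X\subset[XX^*]$, it follows that $\delta(xy^*)\pi(\calJ_X)=0$. By \eqref{eq:module} again,
\begin{equation}\label{eq:vanish}
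  \delta\big(x(ay)^*\big)=\delta(xy^*)\pi(a^*)=0\qquad(x,y\in X,\ a\in\calJ_X).
\end{equation}
Under (1), this yields $\delta(xx^*)=0$ for all $x\in X$, so \eqref{eq:module} holds for $b\in X^*$ too. Therefore
\[
  \delta(b_1\cdots b_n)=\delta(b_1)\pi(b_2)\cdots\pi(b_n)=0
\]
for all $b_1,\dots,b_n\in X\cup A\cup X^*$. These products span a dense subspace of $\calO_X$, so $\delta=0$.

\smallskip
$(2)\Rightarrow(1)$. Suppose that some $x\in X$ has distance $d>0$ from $\calJ_X\cdot X$. Take $\omega$ from Lemma~\ref{lem:functional}, with GNS representation $\rho$ and cyclic vector $\xi$, so that $\omega(c)=\Angle{\rho(c)\xi,\xi}$. Writing $X^n$ for the set of products of $n$ elements of $X$, put
\[
  H_0=[\,\C\xi+\rho(A)\xi\,],\qquad H_+=[\,\rho(X^n)\xi: n\ge1\,].
\]
Since $\omega$ vanishes on the ideal $\calJ_X$ of $A$, we have $\rho(\calJ_X)\xi=0$ and hence $\rho(\calJ_X)H_0=0$. Since $\omega$ is gauge-invariant and $\gamma_z$ acts on $X^n$ as $z^n$, it vanishes on $X^n$ for $n\ge1$. As $AX^n\subset X^n$, this means that $H_0\perp H_+$.

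Let $H=H_0\oplus H_+$. By \eqref{eq:relations}, $H$ is invariant under $\rho(A)$, and $[\rho(X)H]=H_+$. The ccp map
\[
  \varphi:\calO_X\to B(H),\qquad \varphi(c)=P_H\,\rho(c)|_H ,
\]
therefore satisfies $\varphi(cb)=\varphi(c)\varphi(b)$ for $c\in\calO_X$ and $b\in A\cup X$. In particular $(\sigma,t):=(\varphi|_A,\varphi|_X)$ is a Toeplitz pair. Moreover $[t(X)H]=H_+$, so $t(X)^*H_0=0$.

This pair is covariant. Indeed, for $a\in\calJ_X$ the operators $\sigma(a)$ and $\psi_t(\lambda(a))$ agree on $H_+$ by \eqref{eq:automatic}. Both vanish on $H_0$, the first because $\rho(\calJ_X)H_0=0$ and the second because it lies in $[t(X)t(X)^*]$.

By the universal property, there is a $*$-representation $\pi:\calO_X\to B(H)$ that agrees with $\varphi$ on $A$ and $X$, and hence on $S(A,X)$. But $\pi(x)^*\xi=t(x)^*\xi=0$, so
\begin{equation}\label{eq:gap}
  \Angle{\big(\varphi(xx^*)-\pi(xx^*)\big)\xi,\xi}=\omega(xx^*)\ge d^2>0 .
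\end{equation}
Thus (2) fails.
\end{proof}

The two halves of the proof give matching bounds.

\begin{corollary}
For every C*-correspondence $(A,X)$ and every $x\in X$,
\[
  \max_{(\pi,\varphi)}\|\varphi(xx^*)-\pi(xx^*)\|=\dist(x,\calJ_X\cdot X)^2 ,
\]
where $\pi$ ranges over the $*$-representations of $\calO_X$ and $\varphi$ over the ccp extensions of $\pi|_{S(A,X)}$.
\end{corollary}

\begin{proof}
Equation \eqref{eq:vanish} was derived without condition (1). Together with its adjoint, it gives $\delta(xx^*)=\delta\big((x-y)(x-y)^*\big)$ for every $y\in\calJ_X\cdot X$. The right side is a difference of two positive operators of norm at most $\|x-y\|^2$, so its norm is at most $\|x-y\|^2$. This proves the upper bound. If the distance is positive, the pair in \eqref{eq:gap} attains the bound, because $\|\xi\|^2=\|\omega\|\le1$.
\end{proof}

\begin{remark}
The proof also covers two other formulations of hyperrigidity. First, by \eqref{eq:module}, if $\pi$ and $\varphi$ agree on $S(A,X)$ then they agree on the closed subalgebra of $\calO_X$ generated by $A$ and $X$, which is the canonical copy of the tensor algebra $\calT_X^+$. So Theorem~\ref{thm:main} holds with $\calT_X^+$ in place of $S(A,X)$.

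Second, some authors assume $[AX]=X$ and test only non-degenerate representations. In that case an approximate unit $(u_j)$ for $A$ is one for $\calO_X$. The representation $\pi$ constructed above is then non-degenerate, since $\pi(u_j)=\rho(u_j)|_H\to I_H$ strongly. If $A$ is also unital, then $\pi$ and $\varphi$ are unital.
\end{remark}

\end{document}
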